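\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{parg}[equation]{}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\Bbbk}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\uc}{uc}

\title[The least determinantal power of a form]
{On the least determinantal power of a homogeneous polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
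Let $f$ be a form of degree $d$ in $n$ variables over a field. We prove that $f^r$ is the
determinant of a matrix of linear forms for some $r\leq 2^{3d^5n}$. For fixed $d$, the bound
given by the construction of Backelin and Herzog is exponential in $n^{d-1}$.

When $f$ defines a smooth complex hypersurface, $r$ is necessarily at least exponential in $n$.
Thus in every fixed degree the least such exponent is $2^{\Theta(n)}$, as it is for quadrics.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\noindent In this paper we study how high a power of a homogeneous polynomial one has to take
in order to obtain a determinant of linear forms. The model for this question is the theory of
quadratic forms.

\begin{parg}\label{quadrics}
Let $f=x_1^2+\cdots+x_n^2\in\CC[x_1,\dotsc,x_n]$, with $n\geq 3$. A module over the Clifford
algebra of $f$ is the same thing as a matrix $A$ of linear forms with $A^2=f\cdot\mathrm{Id}$,
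and then $\det A$ is, up to sign, a power of $f$. The spin representations show that $f^r$ is
a determinant of linear forms for $r=2^{\lfloor (n-3)/2\rfloor}$, and no smaller exponent is
possible (see \cite{BEH,beauville18}, and Remark~\ref{DRV} below). So the least exponent grows
exponentially with the number of variables.
\end{parg}

We will see that the same is true in every degree. Fix a field $\kk$ and a nonzero form
$f\in\kk[x_1,\dotsc,x_n]$ of degree $d\geq 2$, and let $X\subset\pr^{n-1}$ be its zero locus.

\begin{parg}[The exponent $r(f)$]
A \emph{linear matrix} is a square matrix whose entries are linear forms in $x_1,\dotsc,x_n$.
We denote by $r(f)$ the least $r\geq 1$ such that $f^r=\det A$ for some linear matrix $A$,
necessarily of size $rd$. For a general complex form, $r(f)=1$ only when $n\leq 3$, or $n=4$ and
$d\leq 3$ (see \cite{dickson,beauville00}).
\end{parg}

\begin{parg}[Ulrich sheaves]\label{ulrich}
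A nonzero coherent sheaf on $\pr^{n-1}$, with support of codimension $c$, is \emph{Ulrich} if it
has a linear resolution $0\to\OO(-c)^{b_c}\to\cdots\to\OO(-1)^{b_1}\to\OO^{b_0}$. Eisenbud and
Schreyer \cite{ESW} asked for the smallest rank of an Ulrich sheaf on a given variety. For an
irreducible hypersurface the question has two versions. The number $r(f)$ is the least
multiplicity along $X$ of an Ulrich sheaf whose support is $X$ as a set. If the sheaf is also
required to be annihilated by $f$, one gets the \emph{Ulrich complexity} $\uc(f)\geq r(f)$ of
Bl\"aser, Eisenbud and Schreyer \cite{BES}. This paper is about $r(f)$.
\end{parg}

Both numbers are finite by the following result, which rests on generalized Clifford algebras
(see also \cite{childs,HUB}).

\begin{thm}[\cite{BH}]\label{BH}
If $f$ is a sum of $s$ products of linear forms, then $r(f)\leq\uc(f)\leq d^{s}$.
\end{thm}

For a general form of fixed degree, the least such $s$ has order $n^{d-1}$. So already for cubics
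Theorem~\ref{BH} gives a bound exponential in $n^2$. Recent work has concentrated on lower bounds.
Lopez, Raychaudhury and Takahashi \cite{LRT} gave a lower bound for $\uc(f)$ which is linear in
$n$. Dhillon, Ramanathan and Visscher \cite{DRV} gave an exponential one, for $X$ smooth in
characteristic zero, and their obstruction applies to $r(f)$ as well. Our main result says that
for $r(f)$ this exponential lower bound has the correct shape.

\begin{thm}\label{main}
Let $f$ be a nonzero form of degree $d\geq 2$ in $n$ variables over any field. Then $f^r$ is the
determinant of a matrix of linear forms for some $r$ with
$$
1\ \leq\ r\ \leq\ 2^{\,3d^5n}.
$$
\end{thm}

Combined with the lower bound, this determines the order of growth of $r(f)$.

\begin{corollary}\label{growth}
Let $f$ be a complex form of degree $d\geq 2$ in $n\geq 3$ variables defining a smooth
hypersurface, and let $p$ be a prime divisor of $d$. Then
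$$
\tfrac{1}{d}\,p^{\frac{n-3}{2(p-1)}}\ \leq\ r(f)\ \leq\ 2^{\,3d^5n}.
$$
In particular, for fixed $d$, we have $r(f)=2^{\Theta(n)}$ as $n\to\infty$, uniformly in $f$.
\end{corollary}

\begin{corollary}\label{ci}
Let $Y\subset\pr^{n-1}$ be a nonempty complete intersection of $c$ hypersurfaces of degree at most
$d$. Then $Y$ is the set-theoretic support of an Ulrich sheaf with
$b_0\leq 2^{\,3cd^5n}\deg Y$.
\end{corollary}

\noindent Let us stress two limitations. The cokernels of our matrices are only known to be
annihilated by a power of $f$, so we obtain no new bound on $\uc(f)$. Moreover, we do not determine
the base of the exponential, and we have not tried to optimize the constant $3d^5$.

\medskip

To prove Theorem~\ref{main} we work over the ring $B=\kk[x_1,\dotsc,x_n]/(f-1)$, which is graded by
$\Z/d$. A linear matrix with determinant $f^r$ is an automorphism of degree $1$ of a free
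$B$-module. Automorphisms of degree $1$ and of exponential size are easy to find, but their entries
have high degree. One can lower the degree of the entries by adding rows and columns, and we call
the number of added rows the \emph{cost}. Using Koszul complexes, we show that an automorphism of
size $N$ and cost $O_d(N)$ yields a linear matrix of size $2^{O_d(n)}N$.

The main point is therefore to reduce the cost. We construct $n$ commuting matrix algebras, all
acting on a single free module of rank $2^{O_d(n)}$, such that elements of the $j$th algebra have
cost $O_d(4^j)$ times the rank. Each algebra provides an automorphism of degree $1$ away from a small
direct summand. On that summand, $10d$ copies of a given automorphism can be obtained for the cost of
one. Since $10d>4$, after using all $n$ algebras the cost per unit of rank is bounded by a convergent
geometric series. This saving is reminiscent of Uhlig's mass production of Boolean functions
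\cite{uhlig}.

\medskip

The plan of the paper is the following. In Section~\ref{graded} we show how to turn certain graded
matrices into linear matrices. In Section~\ref{affine} we define the cost, and we reduce
Theorem~\ref{main} to the construction of an automorphism of small cost. The commuting matrix
algebras are constructed in Section~\ref{algebras}, and Section~\ref{proof} contains the proof of
Theorem~\ref{main}. In Section~\ref{lower} we discuss the lower bound and prove the two corollaries.

\medskip

\noindent {\bf Notation and conventions.}
We set $R=\kk[x_1,\dotsc,x_n]$, and write $R_m$ for the space of forms of degree $m$, so that $R_m=0$
for $m<0$. The field $\kk$ is arbitrary, except where stated in Section~\ref{lower}. A
\emph{constant} matrix is a matrix with entries in $\kk$.


\section{Graded matrices and Koszul complexes}\label{graded}
\noindent In this section we give a condition on the degrees of the entries of a matrix of forms
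which guarantees that a power of its determinant is the determinant of a linear matrix. The form $f$
plays no role here.

\begin{parg}[Exterior algebras]\label{exterior}
Let $V$ be a free module of finite rank over a commutative ring. For $v\in V$ and $w\in V^*$, let
$\eps(v)$ and $\iota(w)$ be the endomorphisms of $\bigwedge V$ given by left multiplication by $v$ and
by contraction with $w$. They satisfy
\begin{equation}\label{CAR}
\eps(v)^2=0,\qquad \iota(w)^2=0,\qquad \eps(v)\iota(w)+\iota(w)\eps(v)=\langle w,v\rangle.
\end{equation}
In particular $\iota$ extends to an algebra homomorphism $\bigwedge V^*\to\End(\bigwedge V)$. Let
$\partial_v$ be the odd derivation of $\bigwedge V^*$ given by contraction with $v$. By \eqref{CAR} and
induction on $j$, we have
\begin{equation}\label{commutator}
\iota(\partial_v\omega)=\eps(v)\iota(\omega)-(-1)^j\iota(\omega)\eps(v)
\qquad\text{for every }\omega\in\textstyle\bigwedge^jV^*.
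\end{equation}
\end{parg}

\begin{parg}[Graded matrices]\label{types}
A \emph{graded matrix} is a square matrix $\Psi$ over $R$, together with non-negative integer weights
$a_j$ on its columns and $b_i$ on its rows, such that $\Psi_{ij}\in R_{b_i-a_j}$. Its \emph{type} is
the pair of polynomials
$$
\Big(\sum_jt^{a_j},\ \sum_it^{b_i}\Big).
$$
The determinant of $\Psi$ is a form of degree $\sum_ib_i-\sum_ja_j$. A graded matrix of type $(N,Nt)$
is just a linear matrix of size $N$.
\end{parg}

The next lemma extends the Koszul matrix factorization of a quadratic form (see \cite{BEH}), which is
the case $\Psi=\left(\begin{smallmatrix}0&1\\f&0\end{smallmatrix}\right)$ with $d=2$.

\begin{lemma}\label{division}
Let $C,P\in\Z[t]$ have non-negative coefficients, and suppose that every exponent occurring in $C$ is
smaller than every exponent occurring in $P$. Let $\Psi$ be a graded matrix of type
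$\big((1+t)C,(1+t)P\big)$. Then there is a graded matrix $\widetilde\Psi$ of type $(2^nC,2^nP)$ such that
$$
\det\widetilde\Psi=\pm(\det\Psi)^{2^{n-1}}.
$$
\end{lemma}
\begin{proof}
Write $C=\sum_jt^{a_j}$ and $P=\sum_it^{b_i}$. Arrange the columns of $\Psi$ in pairs of weights
$(a_j,a_j+1)$, and the rows in pairs of weights $(b_i,b_i+1)$. Then $\Psi$ consists of blocks
$$
\Psi^{ij}=\begin{pmatrix}p&u\\ v&q\end{pmatrix},\qquad
p,q\in R_\delta,\quad u\in R_{\delta-1},\quad v\in R_{\delta+1},
$$
where $\delta=b_i-a_j\geq 1$.

Let $V=R^n$ with basis $e_1,\dotsc,e_n$, and set $x=\sum_kx_ke_k$ and $\eps=\eps(x)$. For $m\geq 1$
and $y\in R_m$, choose $w_y\in V^*$ with coordinates in $R_{m-1}$ such that $\langle w_y,x\rangle=y$.
We replace the block $\Psi^{ij}$ by the following endomorphism of $\bigwedge V$:
$$
\widetilde\Psi^{ij}:=\eps\,\iota(w_p)+u\,\eps+\iota(w_v)+\iota(w_q)\,\eps.
$$
In the standard basis this is a $2^n\times 2^n$ matrix with entries in $R_\delta$. So we obtain a
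graded matrix $\widetilde\Psi$ of type $(2^nC,2^nP)$.

We compute its determinant over the fraction field of $R$, where $\bigwedge V$ has the basis
$\{x\wedge e_I,\ e_I\}_{I\subseteq\{2,\dotsc,n\}}$. Filter $\bigwedge V$ increasingly by the cardinality
of $I$. The operators $\eps$ and $\iota(w_y)$ preserve this filtration, and modulo lower terms we have
$$
\eps(e_I)=x\wedge e_I,\quad \eps(x\wedge e_I)=0,\quad
\iota(w_y)(e_I)\equiv 0,\quad \iota(w_y)(x\wedge e_I)\equiv y\,e_I.
$$
It follows that
$$
\widetilde\Psi^{ij}(x\wedge e_I)\equiv p\,x\wedge e_I+v\,e_I\qquad\text{and}\qquad
\widetilde\Psi^{ij}(e_I)\equiv u\,x\wedge e_I+q\,e_I.
$$
Hence $\widetilde\Psi$ is conjugate to a block triangular matrix having one diagonal block for each
of the $2^{n-1}$ subsets $I$, and each of these blocks is $(\Psi^{ij})_{i,j}$.
\end{proof}

\begin{parg}[The polynomials $C_L$ and $P_L$]\label{CLPL}
For $L\geq 0$, write
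$$
(t-1)(1+t)^L=P_L-C_L,
$$
where $C_L$ and $P_L$ have non-negative coefficients and no common monomial. The coefficient of $t^a$
on the left is $\binom{L}{a-1}-\binom{L}{a}$. Therefore the exponents of $C_L$ are smaller than
$\frac{L+1}{2}$, and those of $P_L$ are larger than $\frac{L+1}{2}$. Notice that $(C_0,P_0)=(1,t)$.
\end{parg}

\begin{proposition}\label{linearization}
Let $\Psi$ be a graded matrix of type $(NC_L,NP_L)$. Then there is a linear matrix of size $2^{nL}N$
with determinant $(\det\Psi)^{2^{(n-1)L}}$.
\end{proposition}
\begin{proof}
We use induction on $L$, the case $L=0$ being clear. For $L\geq 1$ set
$$
D:=(1+t)C_{L-1}-C_L=(1+t)P_{L-1}-P_L.
$$
Every monomial is missing from $C_L$ or from $P_L$, so $D$ has non-negative coefficients. The direct
sum of $\Psi$ and an identity matrix of type $(ND,ND)$ has type
$\big((1+t)NC_{L-1},(1+t)NP_{L-1}\big)$. Lemma~\ref{division} gives a graded matrix of type
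$(2^nNC_{L-1},2^nNP_{L-1})$ which, possibly after changing the sign of one row, has determinant
$(\det\Psi)^{2^{n-1}}$. We conclude by induction.
\end{proof}

We end this section with two estimates on binomial coefficients. For $c\in\Z/d$, set
$$
\mu_c(L):=\sum_{a\equiv c\bmod d}\binom{L}{a}\qquad\text{and}\qquad \mu(L):=\min_c\mu_c(L).
$$

\begin{lemma}\label{binomial}
Let $L\geq 1$ and $c\in\Z/d$.
\begin{enumerate}[$(i)$]
\item We have $|\mu_c(L)-2^L/d|\leq 2^L\exp(-4L/d^2)$. In particular
$$
\mu_c(L)-\mu(L)\leq 2^{L+1}\exp(-4L/d^2).
$$
\item If $L$ is even and $L\geq 4d^2$, then some monomial $t^a$ with $a\equiv c\bmod d$ has coefficient
at least $2^{L-1}/(L+1)^2$ in $C_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\mu_c(L)=\frac1d\sum_\zeta\zeta^{-c}(1+\zeta)^L$, where $\zeta$ runs over the complex $d$th
roots of unity. If $\zeta\neq 1$, then
$|1+\zeta|\leq 2\cos(\pi/d)\leq 2\exp\big(-\pi^2/(2d^2)\big)\leq 2\exp(-4/d^2)$. This gives $(i)$.

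For $(ii)$, choose $a=\frac L2-\delta\equiv c$ with $0\leq\delta<d$. Then
$$
\binom{L}{a}=\binom{L}{L/2}\prod_{i=0}^{\delta-1}\Big(1-\frac{2i+1}{L/2+i+1}\Big)
\geq\frac{2^L}{L+1}\Big(1-\frac{2\delta^2}{L}\Big)\geq\frac{2^{L-1}}{L+1},
$$
and the coefficient of $t^a$ in $C_L$ is $\binom La\frac{L-2a+1}{L-a+1}\geq\binom La\frac{1}{L+1}$.
\end{proof}


\section{Matrices on the affine hypersurface $f=1$}\label{affine}
\noindent Consider the ring
$$
B:=R/(f-1).
$$
It is nonzero, and it inherits from $R$ a grading $B=\bigoplus_{c\in\Z/d}B_c$. In this section and in
the next two, a \emph{module} is a free graded $B$-module of finite rank with a chosen homogeneous
basis, and all maps are homogeneous. Unless otherwise stated, the basis of $B^N$ is in degree $0$.

\begin{parg}[Short maps]\label{short}
An element of $B_c$ is \emph{short} if it is the image of a form of degree $m$, where
$m\in\{1,\dotsc,d\}$ is the representative of $c$. The short elements of $B_c$ form a $\kk$-vector space.
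Linear forms are short, and so are constants, because $f=1$ in $B$. Multiplying by powers of $f$, we see
that \emph{a short element of $B_c$ is the image of a form of degree $m$ for every $m\geq 1$ with
$m\equiv c\bmod d$}. A map of modules is short if all its entries are short.
\end{parg}

\begin{parg}[Realizations and cost]
Let $\ph\colon F\to F'$ be a map of degree $\delta$. A \emph{realization} of $\ph$ consists of a module
$G$ and of short maps
$$
\alpha\colon F\to F',\quad \beta\colon G\to F',\quad \gamma\colon F\to G,\quad \nu\colon G\to G,
$$
of degrees $\delta,\delta,0,0$ respectively, such that $\nu$ is strictly lower triangular and
$$
\ph=\alpha+\beta(1-\nu)^{-1}\gamma.
$$
The \emph{cost} $\kappa(\ph)$ is the least rank of $G$ in a realization of $\ph$. Short maps have cost
zero. This is a graded version of the standard linearization of Higman \cite{higman} and Valiant
\cite{valiant}.
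\end{parg}

\begin{lemma}\label{calculus}
The cost has the following properties.
\begin{enumerate}[$(i)$]
\item It does not increase under composition, on either side, with a constant matrix of degree $0$.
\item If $\ph,\psi\colon F\to F'$ have the same degree, then
$\kappa(\ph+\psi)\leq\kappa(\ph)+\kappa(\psi)$. The cost of a block matrix is at most the sum of the
costs of its blocks.
\item If $\ph\colon F\to F'$ and $\psi\colon F'\to F''$, then
$\kappa(\psi\ph)\leq\kappa(\ph)+\kappa(\psi)+\rk F'$.
\item Multiplication by $z\in R_m$, as a map $B\to B$, has cost at most $\binom{n+m}{n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(i)$ is clear. For the first statement in $(ii)$, take the direct sum of the two modules $G$. The
second statement follows from the first and from $(i)$.

For $(iii)$, let $(G,\alpha,\beta,\gamma,\nu)$ and $(G',\alpha',\beta',\gamma',\nu')$ be realizations of
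$\ph$ and $\psi$. Set $G''=G\oplus F'\oplus G'$, where the degrees in the last two summands are lowered
by $\deg\ph$. Then
$$
\alpha''=0,\qquad \beta''=\begin{pmatrix}0&\alpha'&\beta'\end{pmatrix},\qquad
\gamma''=\begin{pmatrix}\gamma\\ \alpha\\0\end{pmatrix},\qquad
\nu''=\begin{pmatrix}\nu&0&0\\ \beta&0&0\\0&\gamma'&\nu'\end{pmatrix}
$$
is a realization of $\psi\ph$.

For $(iv)$, let $G$ have a basis element $e_y$ of degree $-\deg y$ for every monomial $y$ of degree at
most $m$, ordered by increasing $\deg y$. For each $y\neq 1$ choose a factorization $y=x_iy'$, and let
the only nonzero entry of $\nu$ in row $y$ be $x_i$, in column $y'$. If $\gamma(1)=e_1$, then
$(1-\nu)^{-1}\gamma(1)=\sum_yy\,e_y$. Finally set $\alpha=0$, and let $\beta(e_y)$ be the coefficient of
$y$ in $z$.
\end{proof}

For an endomorphism $\ph$ of a nonzero module $F$ it is convenient to set
$$
\|\ph\|:=1+\frac{\kappa(\ph)}{\rk F}.
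$$
Thus $\|\ph\|=1$ when $\ph$ is short, and multiplication by an element of $\kk$ does not increase
$\|\ph\|$. By Lemma~\ref{calculus}, for sums of maps of the same degree, for products, and for tensor
products with an identity map, we have
\begin{equation}\label{norm}
\|\ph+\psi\|\leq\|\ph\|+\|\psi\|,\qquad \|\ph\psi\|\leq\|\ph\|+\|\psi\|,\qquad
\|\ph\otimes 1\|\leq\|\ph\|.
\end{equation}

Our first automorphism of degree $1$ comes from the generalized Clifford algebras of \cite{childs,BH}.
Its size is exponential in $n$, but so is the bound on the ratio between its cost and its size.

\begin{lemma}\label{base}
There are an integer $1\leq N_0\leq d^{n+1}$ and an endomorphism $\theta$ of $B^{N_0}$ of degree $1$ such
that $\theta^d=1$ and $\kappa(\theta)\leq(10d)^nN_0$.
\end{lemma}
\begin{proof}
Every monomial of degree $nd$ is divisible by some $x_i^{d-1}$, so we can write
$$
f^n=\sum_{i=1}^nx_i^{d-1}z_i,\qquad\text{with }z_i\in R_{nd-d+1}.
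$$
Let $B'$ be the quotient of $B[q]$ by the $d$th cyclotomic polynomial, with $q$ in degree $0$. Let
$e_0,\dotsc,e_{d-1}$ be the basis of $(B')^d$, and define endomorphisms $Q$ and $T_i$ by
$$
Qe_a=q^ae_a,\qquad T_ie_a=x_ie_{a+1}\ \text{ for }a<d-1,\qquad T_ie_{d-1}=z_ie_0.
$$
Then $Q^d=1$, $T_i^d=x_i^{d-1}z_i$, and $QT_i=qT_iQ$. On the $n$th tensor power of $(B')^d$ over $B'$, set
$$
\theta_i:=Q^{\otimes(i-1)}\otimes T_i\otimes 1^{\otimes(n-i)}\qquad\text{and}\qquad
\theta:=\theta_1+\cdots+\theta_n.
$$
We have $\theta_j\theta_i=q\,\theta_i\theta_j$ for $i<j$. The Gaussian binomial coefficients
$\binom da_q$ with $0<a<d$ are divisible in $\Z[q]$ by the $d$th cyclotomic polynomial. Hence the
$q$-binomial formula gives $\theta^d=\sum_i\theta_i^d=f^n=1$.

Now regard $\theta$ as an endomorphism of a free $B$-module, whose rank $N_0$ is at most $d^{n+1}$. It
has degree $1$, and $\theta=\sum_i(x_iU_i+z_iU_i')$ for suitable constant matrices $U_i$ and $U'_i$. By
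Lemma~\ref{calculus},
$$
\frac{\kappa(\theta)}{N_0}\leq n\binom{n+nd}{n}\leq n\,\big(3(d+1)\big)^n\leq(10d)^n.\qedhere
$$
\end{proof}

We can now explain why an automorphism of small cost is enough.

\begin{proposition}\label{reduction}
Let $\ph$ be an endomorphism of $B^N$ of degree $1$, where $N\geq 1$, with $\det\ph=1$ and
$\kappa(\ph)\leq KN$. Let $L\geq 4d^2$ be an even integer such that
\begin{equation}\label{condition}
4d\,(K+1)(L+1)^2\leq\exp(4L/d^2).
\end{equation}
Then some power of $f$ is the determinant of a linear matrix of size $2^{nL}N$.
\end{proposition}
\begin{proof}
Take a realization of $\ph$ with $\rk G\leq KN$, and consider the matrix
$$
\Phi:=\begin{pmatrix}\alpha&\beta\\-\gamma&1-\nu\end{pmatrix},
$$
whose rows and columns are indexed by the basis of $B^N\oplus G$. Its entries are short, and
$$
\det\Phi=\det(1-\nu)\det\big(\alpha+\beta(1-\nu)^{-1}\gamma\big)=1.
$$
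We give weight $0$ to the first $N$ columns, and weight $1$ to the first $N$ rows. We give weight
$-\deg e$ to the row and to the column indexed by a basis element $e$ of $G$. These weights $a_j$, $b_i$
lie in $\Z/d$, and $\Phi_{ij}\in B_{b_i-a_j}$. As in Paragraph~\ref{types}, they define a type, now a
pair of elements of $\Z[t]/(t^d-1)$. It has the form $(N+\Gamma,\,Nt+\Gamma)$. Adding $c\in\Z/d$ to all
the weights multiplies the type by $t^c$.

Let $\Phi'$ be the direct sum, over $c\in\Z/d$, of $\mu_c(L)-\mu(L)$ copies of $\Phi$ with weights
increased by $c$, and let $(C',P')$ be its type. Since $(t-1)\sum_ct^c=0$ in $\Z[t]/(t^d-1)$, in this
ring we have
$$
P'-C'=N(t-1)\sum_{c}\big(\mu_c(L)-\mu(L)\big)t^c=N(t-1)(1+t)^L=NP_L-NC_L.
$$
By Lemma~\ref{binomial}$(i)$ and \eqref{condition}, the size of $\Phi'$ is at most
$$
d\,2^{L+1}\exp(-4L/d^2)\,(K+1)N\ \leq\ \frac{2^{L-1}N}{(L+1)^2}.
$$
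Therefore, by Lemma~\ref{binomial}$(ii)$, the element $D:=NC_L-C'=NP_L-P'$ has non-negative coordinates
in the basis $1,t,\dotsc,t^{d-1}$. Let $\Phi''$ be the direct sum of $\Phi'$ and an identity matrix of
type $(D,D)$. It has short entries and determinant $1$, and its type is the reduction of $(NC_L,NP_L)$
modulo $t^d-1$.

Lift the weights of $\Phi''$ to integers $a_j$ and $b_i$ in such a way that $\sum_jt^{a_j}=NC_L$ and
$\sum_it^{b_i}=NP_L$ in $\Z[t]$. By Paragraph~\ref{CLPL}, all the differences $b_i-a_j$ are positive. By
Paragraph~\ref{short}, each entry $\Phi''_{ij}$ is then the image of a form of degree $b_i-a_j$. We obtain
a graded matrix $\Psi$ over $R$, of type $(NC_L,NP_L)$, whose image over $B$ is $\Phi''$.

The determinant of $\Psi$ is a form of positive degree with image $1\in B_0$, so its degree is $md$ for
some $m\geq 1$. The form $\det\Psi-f^m$ is divisible by $f-1$. Every factor of a nonzero form is
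homogeneous, hence $\det\Psi=f^m$. It remains to apply Proposition~\ref{linearization}.
\end{proof}


\section{Commuting matrix algebras}\label{algebras}
\noindent Let $V=B^{2n-1}$, with basis $e_1,\dotsc,e_{2n-1}$. We regard $\Lambda:=\bigwedge V$ as a module
of rank $2^{2n-1}$, with all the basis elements $e_I$ in degree $0$. In this section we construct $n$
commuting actions of a matrix algebra on a tensor power of $\Lambda$. What matters is that the cost of the
$j$th action, relative to the rank, is bounded independently of $n$. We start from the vectors
$$
v_j:=\sum_{i=1}^nx_i\,e_{i+j-1}\in V,\qquad j=1,\dotsc,n.
$$
Each $\eps(v_j)$ is a short endomorphism of $\Lambda$ of degree $1$. The following fact is classical, and
we include its proof.

\begin{lemma}\label{minors}
Let $1\leq j\leq n$, and set $x_i=0$ for $i\notin\{1,\dotsc,n\}$. The minors
$$
\Delta_I:=\det\big(x_{i_b-a+1}\big)_{1\leq a,b\leq j},\qquad
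I=\{i_1<\cdots<i_j\}\subseteq\{1,\dotsc,n+j-1\},
$$
form a basis of $R_j$.
\end{lemma}
\begin{proof}
The diagonal term of $\Delta_I$ is $x_{i_1}x_{i_2-1}\cdots x_{i_j-j+1}$. As $I$ varies, this runs exactly
once through the monomials of degree $j$. Give $x_i$ the weight $i^2$. A nonzero term of $\Delta_I$,
corresponding to a permutation $s$, has weight $\sum_b(i_b-s(b)+1)^2$. By the rearrangement inequality
this is minimal only when $s$ is the identity. So the matrix expressing the minors in terms of the
monomials is unitriangular.
\end{proof}

\begin{lemma}\label{dual}
There are $u_1,\dotsc,u_n\in V$ with coordinates in $B_1$, and $w_1,\dotsc,w_n\in V^*$ with coordinates in
$B_{-1}$, such that for all $i$ and $j$
$$
\langle w_i,u_j\rangle=\delta_{ij},\qquad \|\eps(u_j)\|\leq 4^j,\qquad \|\iota(w_j)\|\leq 4^j.
$$
\end{lemma}
\begin{proof}
Fix $j$, and let $m\in\{1,\dotsc,d\}$ be such that $d$ divides $j+m$. By Lemma~\ref{minors} we can write
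$f^{(j+m)/d}=\sum_Iy_I\Delta_I$ with $y_I\in R_m$. Set
$$
\omega_j:=\sum_Iy_I\,e_I^*\in\textstyle\bigwedge^jV^*\qquad\text{and}\qquad
w_j:=\partial_{v_{j-1}}\cdots\partial_{v_1}\omega_j\in V^*.
$$
Then $\partial_{v_j}\cdots\partial_{v_1}\omega_j=\sum_Iy_I\Delta_I=1$ in $B$. Since the derivations
$\partial_{v_i}$ anticommute and have square zero, we get
\begin{equation}\label{triangular}
\langle w_j,v_j\rangle=1\qquad\text{and}\qquad\langle w_j,v_i\rangle=0\ \text{ for }i<j.
\end{equation}
The map $\iota(\omega_j)$ is short. By \eqref{commutator} and \eqref{norm}, each application of a derivation
$\partial_{v_i}$ satisfies $\|\iota(\partial_{v_i}\omega)\|\leq 2\|\iota(\omega)\|+2$. After $j-1$ steps we
obtain
\begin{equation}\label{iotabound}
\|\iota(w_j)\|\leq 3\cdot 2^{j-1}-2\leq 4^j.
\end{equation}

Now set $\tau_i(v):=v-\langle w_i,v\rangle v_i$ for $v\in V$, and
$$
u_j:=\tau_1\tau_2\cdots\tau_{j-1}(v_j).
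$$
Since $u_j-v_j$ is a combination of $v_1,\dotsc,v_{j-1}$, \eqref{triangular} gives
$\langle w_i,u_j\rangle=\delta_{ij}$ for $i\geq j$. If $i<j$, then $w_i$ vanishes on the image of $\tau_i$,
and $w_i\circ\tau_l=w_i$ for $l<i$. Hence $\langle w_i,u_j\rangle=0$ in this case too.

It follows from \eqref{CAR} and \eqref{triangular} that
$$
\eps(\tau_i(v))=\iota(w_i)\,\eps(v_i)\,\eps(v)+\eps(v)\,\eps(v_i)\,\iota(w_i).
$$
If $v$ has coordinates in $B_1$, then so does $\tau_i(v)$, and \eqref{norm} and \eqref{iotabound} give
$\|\eps(\tau_i(v))\|\leq 2\|\eps(v)\|+3\cdot 2^i$. Therefore
$$
\|\eps(u_j)\|\leq 2^{j-1}+\sum_{i=1}^{j-1}2^{i-1}\cdot 3\cdot 2^i=2^{j-1}+\frac{4^j-4}{2}\leq 4^j.\qedhere
$$
\end{proof}

\begin{parg}[The graded space $S$]\label{S}
Grade $\kk^2$ by $\Z/d$, with one basis vector in degree $0$ and the other in degree $1$. Given $g\geq 1$,
set $S:=(\kk^2)^{\otimes g}$. Then $\dim S_c=\mu_c(g)$ for every $c\in\Z/d$, and $\End_\kk(S)$ is a graded
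algebra.
\end{parg}

\begin{proposition}\label{commuting}
There are unital $\kk$-algebra homomorphisms
$$
\rho_1,\dotsc,\rho_n\colon\End_\kk(S)\longrightarrow\End_B(\Lambda^{\otimes g}),
$$
which preserve degrees and have pairwise commuting images, such that
$$
\|\rho_j(\sigma)\|\leq g\,4^{g+j+1}\qquad\text{for every homogeneous }\sigma\in\End_\kk(S).
$$
\end{proposition}
\begin{proof}
Set $\eps_j=\eps(u_j)$ and $\iota_j=\iota(w_j)$, with $u_j$ and $w_j$ as in Lemma~\ref{dual}. By
\eqref{CAR}, operators with different indices anticommute, and $\eps_j\iota_j+\iota_j\eps_j=1$. We pass to
commuting operators by the Jordan--Wigner transformation \cite{JW}. The operator $Z_j:=1-2\eps_j\iota_j$
has square $1$, anticommutes with $\eps_j$ and $\iota_j$, and commutes with $\eps_i$ and $\iota_i$ for
$i\neq j$. Set
$$
\xi_j:=Z_1\cdots Z_{j-1}\,\eps_j\qquad\text{and}\qquad\eta_j:=Z_1\cdots Z_{j-1}\,\iota_j.
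$$
These have degrees $1$ and $-1$, they commute with $\xi_i$ and $\eta_i$ for $i\neq j$, and
$$
\xi_j^2=\eta_j^2=0,\qquad\xi_j\eta_j+\eta_j\xi_j=1.
$$
So $\xi_j$, $\eta_j$, $\xi_j\eta_j$ and $\eta_j\xi_j$ are the images of the four matrix units under a
unital, degree preserving homomorphism $\bar\rho_j\colon\End_\kk(\kk^2)\to\End_B(\Lambda)$.

By \eqref{norm} we have $\|Z_i\|\leq 3\cdot 4^i$, and $\sum_{i<j}3\cdot 4^i\leq 4^j$. Hence $\|\xi_j\|$ and
$\|\eta_j\|$ are at most $2\cdot 4^j$, and $\|\bar\rho_j(E)\|\leq 4^{j+1}$ for every matrix unit $E$.

Finally set $\rho_j:=\bar\rho_j^{\,\otimes g}$. The image of a matrix unit of $\End_\kk(S)$ is a product of
$g$ operators $1\otimes\cdots\otimes\bar\rho_j(E)\otimes\cdots\otimes 1$. A homogeneous $\sigma$ is a linear
combination of at most $4^g$ matrix units of the same degree, so the bound follows from \eqref{norm}.
\end{proof}


\section{Determinantal representations of powers of $f$}\label{proof}
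\noindent We keep the notation of Sections~\ref{affine} and~\ref{algebras}, and from now on we fix
$$
g:=d^3\qquad\text{and}\qquad h:=10d.
$$
In this section we lower the cost of the automorphism of Lemma~\ref{base}, and then we prove
Theorem~\ref{main}. The reason for the choice of $g$ is that the graded pieces of $S$ have almost the same
dimension. So $S$ has an automorphism of degree $1$ away from a small summand, and $h$ copies of this
summand fit into $S$.

\begin{lemma}\label{packing}
The algebra $\End_\kk(S)$ contains an element $\sigma$ of degree $1$, an idempotent $\Pi$ of degree $0$, and
elements $i_1,\dotsc,i_h,p_1,\dotsc,p_h$ of degree $0$, such that
$$
\sigma^d=1-\Pi,\qquad \sigma\Pi=\Pi\sigma=0,\qquad p_ai_b=\delta_{ab}\,\Pi\quad\text{for all }a,b.
$$
\end{lemma}
\begin{proof}
Choose a graded decomposition $S=S'\oplus S''$ with $\dim S'_c=\mu(g)$ for every $c$. Let $\Pi$ be the
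projection onto $S''$. Let $\sigma$ be zero on $S''$, and let it permute cyclically bases of the spaces
$S'_c$.

Since $\exp(4d)\geq 20d^2+d$, Lemma~\ref{binomial}$(i)$ gives, for every $c$,
$$
h\dim S''_c\ \leq\ 20d\cdot 2^g\exp(-4d)\ \leq\ 2^g\Big(\frac1d-\exp(-4d)\Big)\ \leq\ \dim S_c.
$$
Hence $(S'')^{\oplus h}$ is isomorphic to a graded direct summand of $S$. Let $i_b$ be $\Pi$ followed by the
inclusion of the $b$th copy of $S''$ in this summand. Let $p_a$ be the projection of $S$ onto the $a$th
copy, followed by the original inclusion $S''\subset S$.
\end{proof}

\begin{proposition}\label{cheap}
There are an integer $N$ with $1\leq N\leq d^2\,(10d^2)^n\,2^{2gn}$, and an endomorphism $\ph$ of $B^N$ of
degree $1$, such that
$$
\det\ph=1\qquad\text{and}\qquad\kappa(\ph)\leq g\,4^{g+4}N.
$$
\end{proposition}
\begin{proof}
Let $\theta$ and $N_0$ be as in Lemma~\ref{base}. Define modules
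$$
F_n:=\Lambda^{\otimes g}\otimes B^{N_0}\qquad\text{and}\qquad F_{j-1}:=F_j^{\oplus h}\quad
\text{for }j=n,\dotsc,1.
$$
Each $F_j$ is a direct sum of copies of $\Lambda^{\otimes g}$, and we let $\rho_1,\dotsc,\rho_n$ act
diagonally on it. By descending induction on $j$, we construct an endomorphism $\ph_j$ of $F_j$ of degree
$1$, such that $\ph_j^d=1$ and $\ph_j$ commutes with the images of $\rho_1,\dotsc,\rho_j$. We write
$$
c_j:=\frac{\kappa(\ph_j)}{\rk F_j}.
$$
To begin with, set $\ph_n:=1\otimes\theta$. Then $c_n\leq h^n$.

\medskip

Suppose that $\ph_j$ is given, with $j\geq 1$, and set
$$
\ph_{j-1}:=\big(\rho_j(\sigma)+\rho_j(\Pi)\,\ph_j\big)^{\oplus h}.
$$
This map has degree $1$ and commutes with the images of $\rho_1,\dotsc,\rho_{j-1}$. Since $\ph_j$ commutes
with the image of $\rho_j$, the product of $\rho_j(\sigma)$ and $\rho_j(\Pi)\ph_j$ is zero in either order.
Hence the $d$th power of their sum is $\rho_j(1-\Pi)+\rho_j(\Pi)=1$, and $\ph_{j-1}^d=1$.

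To estimate the cost, consider the maps
$$
\mathcal{I}:=\big(\rho_j(i_1),\dotsc,\rho_j(i_h)\big)\colon F_j^{\oplus h}\to F_j,\qquad
\mathcal{P}:=\begin{pmatrix}\rho_j(p_1)\\ \vdots\\ \rho_j(p_h)\end{pmatrix}\colon F_j\to F_j^{\oplus h}.
$$
The block in position $(a,b)$ of $\mathcal{P}\ph_j\mathcal{I}$ is
$\rho_j(p_ai_b)\ph_j=\delta_{ab}\,\rho_j(\Pi)\ph_j$. Therefore
\begin{equation}\label{once}
\ph_{j-1}=\rho_j(\sigma)^{\oplus h}+\mathcal{P}\,\ph_j\,\mathcal{I},
\end{equation}
and in this expression $\ph_j$ occurs only once. The maps $\rho_j(\sigma)^{\oplus h}$, $\mathcal{P}$ and
$\mathcal{I}$ have at most $3h$ nonzero blocks in total, each of cost at most $g\,4^{g+j+1}\rk F_j$ by
Proposition~\ref{commuting}. Applying Lemma~\ref{calculus} to \eqref{once}, we get
$$
\kappa(\ph_{j-1})\leq\big(3h\,g\,4^{g+j+1}+2\big)\rk F_j+\kappa(\ph_j).
$$
Dividing by $\rk F_{j-1}=h\rk F_j$ gives
$$
c_{j-1}\leq g\,4^{g+j+2}+\frac{c_j}{h}.
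$$

\medskip

Since $h\geq 8$ and $c_n\leq h^n$, it follows that
$$
c_0\ \leq\ g\,4^{g+3}\sum_{j=1}^n\Big(\frac4h\Big)^{j-1}+\frac{c_n}{h^n}\ \leq\ 2g\,4^{g+3}+1\ \leq\ g\,4^{g+4}.
$$
Set $\ph:=\ph_0^{\oplus d}$. Then $\det\ph=\det(\ph_0^d)=1$. The size of $\ph$ is
$$
N=d\,h^n\,2^{(2n-1)g}N_0\leq d^2\,(10d^2)^n\,2^{2gn},
$$
and $\kappa(\ph)\leq c_0N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Proposition~\ref{reduction} to the map $\ph$ of Proposition~\ref{cheap}, with $K=g\,4^{g+4}$ and
$L=2d^5$. Then $L$ is even, $L\geq 4d^2$, and $4L/d^2=8g$. Using $K+1\leq 2K$ and $L+1\leq 3d^5$, we find
$$
4d\,(K+1)(L+1)^2\leq 18432\cdot d^{14}\cdot 4^g.
$$
Since $g=d^3\geq 8$, each of the three factors on the right is at most $\exp(2g)$. So \eqref{condition}
holds.

We conclude that $f^r$ is the determinant of a linear matrix, where
$$
r=\frac{2^{nL}N}{d}\leq\big(2^{2d^5+2d^3}\cdot 10d^3\big)^n.
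$$
Finally $10d^3\leq 2^{d^3}$ and $3d^3\leq d^5$ for $d\geq 2$, hence $r\leq 2^{3d^5n}$.
\end{proof}

\begin{remark}
Applying Theorem~\ref{main} to the form $y^d-f$ in $n+1$ variables, and multiplying by the inverse of the
matrix coefficient of $y$, we obtain constant matrices $A_1,\dotsc,A_n$ such that
$$
\det\Big(y\cdot\mathrm{Id}-\sum_{i}x_iA_i\Big)=(y^d-f)^r,\qquad r\leq 2^{3d^5(n+1)}.
$$
Thus $(\sum_ix_iA_i)^d-f\cdot\mathrm{Id}$ is nilpotent. In a representation of the generalized Clifford
algebra of $f$ it would be zero, and our construction does not ensure this. Indeed, the proof of
Proposition~\ref{reduction} multiplies entries by powers of $f$, and Lemma~\ref{division} controls only the
diagonal blocks of a triangular matrix.
\end{remark}


\section{The lower bound and the corollaries}\label{lower}
\noindent In this section we prove Corollaries~\ref{growth} and~\ref{ci}. The lower bound in
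Corollary~\ref{growth} is not new, since it follows from \cite{DRV} as explained in Remark~\ref{DRV}. For
completeness we give a short topological proof of the statement that we use.

\begin{proposition}\label{lens}
Let $f$ be a complex form of degree $d$ in $n\geq 3$ variables defining a smooth hypersurface, and suppose
that $f^r=\det A$ for a linear matrix $A$. Set $s=\lfloor\frac{n-2}{2}\rfloor$. Then
$p^{\lceil s/(p-1)\rceil}$ divides $rd$ for every prime $p$ dividing $d$.
\end{proposition}
\begin{proof}
The Milnor fibre $M=\{f=1\}\subset\CC^n$ is $(n-2)$-connected \cite[Theorem~6.5 and Lemma~9.4]{milnor}. Let
$\zeta$ be a primitive $p$th root of unity. Multiplication by $\zeta$ defines an action of $\Z/p$ on $M$,
and a free action on the sphere $S^{2s+1}\subset\CC^{s+1}$. Since $2s+1\leq n-1$, we can construct an
equivariant map $S^{2s+1}\to M$ cell by cell.

The matrix $A$ is invertible on $M$, and $A(\zeta x)=\zeta A(x)$. So it pulls back to a trivialization of
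$\mathcal{L}^{\oplus rd}$, where $\mathcal{L}$ is the line bundle associated with the standard character on
the lens space $S^{2s+1}/(\Z/p)$. By \cite[Corollary~2.7.6]{atiyah}, the ring $K^0$ of this space is
$$
\Z[t]/\big(t^p-1,\,(t-1)^{s+1}\big),\qquad\text{with }t=[\mathcal{L}].
$$
In this ring we have $rd\,(t-1)=0$. Setting $t=\zeta$, we see that $(\zeta-1)^s$ divides $rd$ in
$\Z[\zeta]$. The statement follows, because $(\zeta-1)$ is a prime ideal and $(p)=(\zeta-1)^{p-1}$.
\end{proof}

\begin{remark}\label{DRV}
Let $X\subset\pr^{n-1}$ be a smooth hypersurface of degree $d$ over a field of characteristic zero, with
$n\geq 3$, and let $U$ be its complement. By \cite[Corollary~3.5(i)]{DRV}, the order of
$d\,(1-[\OO_U(-1)])$ in $K_0(U)$ is divisible by
$$
\prod_{p\mid d}p^{\lfloor s'/(p-1)\rfloor},\qquad s'=\Big\lfloor\frac{n-3}{2}\Big\rfloor.
$$
A linear matrix with determinant $f^r$ is an isomorphism $\OO_U(-1)^{rd}\to\OO_U^{rd}$, so this product
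divides $r$. For $d=2$ this is the exponent in Paragraph~\ref{quadrics}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{growth}]
The upper bound is Theorem~\ref{main}. The lower bound follows from Proposition~\ref{lens}, since
$s\geq\frac{n-3}{2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ci}]
Let $f_1,\dotsc,f_c$ be the equations of $Y$, of degrees $d_1,\dotsc,d_c$. By Theorem~\ref{main} (or
trivially, if $d_i=1$), there are linear matrices $A_i$ with $\det A_i=f_i^{r_i}$ and
$r_i\leq 2^{3d^5n}$. The tensor product of the complexes $A_i\colon R(-1)^{r_id_i}\to R^{r_id_i}$ is a
linear complex of free modules of length $c$. It is exact away from the affine cone over $Y$, which has
codimension $c$. By the Buchsbaum--Eisenbud criterion \cite[Theorem~20.9]{eisenbud}, it is a resolution of
the tensor product of the cokernels of the $A_i$. The associated sheaf is therefore Ulrich, its support is
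$Y$, and $b_0=\prod_ir_id_i\leq 2^{3cd^5n}\deg Y$.
\end{proof}


\end{document}
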